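\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\re}{Re}

\title{On the length of products in Bochi's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bochi's inequality bounds the joint spectral radius of a bounded set of $d\times d$ complex matrices in terms of the eigenvalues of short products. Breuillard proved it with products of length at most $2d^3$ and a loss of $2^8d^5$. We reduce the length to $2d^2$ and the loss to $\sqrt{3d}$. For matrices of rank at most $r$, length $9rd$ is enough. If the loss may be any function of $d$, the least possible length is exactly $d$, and over non-archimedean fields there is no loss at this length. We also answer a question of Breuillard on idempotents in the negative.
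\end{abstract}

\section{Introduction}

Let $S$ be a non-empty bounded subset of $M_d(\C)$ and let $S^k$ be the set of products of $k$ elements of $S$. Write $\|S^k\|$ for the supremum of their operator norms and $\Lambda(S^k)$ for the supremum of the moduli of their eigenvalues. We compare the \emph{joint spectral radius} of Rota and Strang \cite{rota-strang} with the eigenvalues of short products:
$$\rho(S):=\lim_{k\to+\infty}\|S^k\|^{\frac1k},\qquad \Lambda_n(S):=\max_{1\le k\le n}\Lambda(S^k)^{\frac1k}.$$
One always has $\Lambda_n(S)\le\rho(S)$, and $\Lambda_n(S)$ tends to $\rho(S)$ by the Berger--Wang theorem \cite{berger-wang}. Bochi \cite[Theorem B]{bochi} made this uniform in $S$: there are $N(d)$ and $c(d)>0$ such that
\begin{equation}\label{bochi}
\Lambda_{N(d)}(S)\ge c(d)\cdot\rho(S)
\end{equation}
for all bounded $S\subset M_d(\C)$. Length can be exchanged for a better constant, because
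\begin{equation}\label{power}
\rho(S^m)=\rho(S)^m\qquad\text{and}\qquad \Lambda_n(S^m)\le\Lambda_{mn}(S)^m .
\end{equation}
We write $N_2(d)$ for the least length for which (\ref{bochi}) holds with $c(d)=\frac12$. The best explicit bounds known to us are the following.

\begin{theorem}[Breuillard {\cite[Theorem 5]{breuillard}}]\label{old}
For every bounded $S\subset M_d(\C)$ one has $\Lambda_{2d^3}(S)\ge 2^{-8}d^{-5}\rho(S)$. Moreover $N_2(d)\le 2d^3\lceil 8+5\log_2d\rceil$.
\end{theorem}

In the other direction, the set of elementary matrices
\begin{equation}\label{cycle}
C_d:=\{E_{12},E_{23},\ldots,E_{d-1,d},E_{d1}\}
\end{equation}
has $\rho(C_d)=1$, while its products of length less than $d$ are nilpotent. So (\ref{bochi}) forces $N(d)\ge d$. Breuillard asked how sharp his bound $d^{3+o(1)}$ on $N_2(d)$ is. Our main result removes a factor $d$ from the length and improves the constant at the same time.

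\begin{theorem}\label{main}
For every bounded set $S\subset M_d(\C)$ we have
$$\max_{1\le k\le 2d^2}\Lambda(S^k)^{\frac1k}\ge\frac{1}{\sqrt{3d}}\cdot\rho(S).$$
Consequently $N_2(d)\le d^2\log_2(12d)$, and for all $n\ge 2d^2$
$$\Lambda_n(S)\ge\Big(1-\frac{2d^2\log(3d)}{n}\Big)\rho(S).$$
\end{theorem}

The proof of Theorem \ref{old} uses a pigeonhole argument to find a combination of products of length $O(d^2)$ with a large eigenvalue, and then takes $d$ powers of it. We work instead with the operator $X\mapsto\E\, sXs^*$ on $M_d(\C)$, where $s$ is a suitable random element of $S$. This operator involves products of length one only, and $O(d^2)$ of its powers suffice. Lifted operators of this kind were used by Blondel and Nesterov \cite{blondel-nesterov} to approximate the joint spectral radius of finite sets. Here we need a distribution for $s$ that works for infinite sets, and we read off eigenvalues of products from the traces of the lift.

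The same method gives shorter products when the matrices have small rank.

\begin{theorem}\label{rank}
Let $S\subset M_d(\C)$ be a bounded set of matrices of rank at most $r$, where $r\ge1$. Then
$$\Lambda_{9rd}(S)\ge\frac1{\sqrt{2d}}\cdot\rho(S).$$
If $r=1$, then moreover $\Lambda_d(S)\ge\frac19\rho(S)$.
\end{theorem}

By (\ref{power}), products of length $O(rd\log(2d))$ then give the factor $\frac12$. The matrices in (\ref{cycle}) have rank one, so for bounded rank this is optimal up to the logarithm.

Next we ask for the least $N(d)$ in (\ref{bochi}) when $c(d)$ is unconstrained. Bochi obtained $2^d-1$. It is shown in \cite{breuillard} that one can take $\ell(d)$, the least integer such that $S\cup\ldots\cup S^{\ell(d)}$ always spans the algebra generated by $S$. Shitov \cite{shitov} proved that $\ell(d)\le 2d(\log_2d+2)$, and Sprung \cite{sprung} recently saved a term of order $d\log\log d$. No linear bound on $\ell(d)$ is known, but none is needed here.

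\begin{theorem}\label{optimal}
There is $c(d)>0$ such that $\Lambda_d(S)\ge c(d)\cdot\rho(S)$ for every bounded $S\subset M_d(\C)$. Hence the least admissible length in (\ref{bochi}) is $N(d)=d$.
\end{theorem}

This follows by compactness from Ufnarovskii's solution \cite{ufnarovskii} of a conjecture of Shestakov on nilpotent matrix algebras. The argument gives no value for $c(d)$.

The bound $N(d)\le\ell(d)$ is derived in \cite[Claim 1]{breuillard} from a statement about idempotents. Define the \emph{complex convex hull} of a set $Q$ to consist of the finite sums $\sum\alpha_iq_i$ with $q_i\in Q$ and $\sum|\alpha_i|\le1$. The statement is that there is $c'(d)>0$ such that, whenever $\rho(S)=1$, the complex convex hull of $S\cup\ldots\cup S^{\ell(d)}$ contains $c'(d)p$ for some non-zero idempotent $p$. Breuillard asked whether $c'(d)$ can be taken polynomial in $1/d$. It cannot.

\begin{theorem}\label{idem}
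Let $J\in M_d(\C)$ be a unipotent Jordan block of size $d$. Let $c>0$ and let $p$ be a non-zero idempotent such that $cp$ lies in the complex convex hull of $\{J,\ldots,J^n\}$. Then
$$c\le 2\exp\Big(-\frac{d^2}{\pi e n}\Big).$$
In particular $c'(d)\le 2\exp\big(-d/(2\pi e(\log_2d+2))\big)$.
\end{theorem}

These results fall short of the inequality one would most like to have.

\bigskip
\noindent\emph{Question:} Is there an absolute constant $c>0$ such that $\Lambda_d(S)\ge c\cdot\rho(S)$ for all bounded $S\subset M_d(\C)$?
\bigskip

Theorem \ref{rank} says that there is one for matrices of rank one. In general we obtain the optimal length, or an absolute constant, but not both together. In particular we do not determine the order of $N_2(d)$, which remains between $d$ and $d^2\log_2(12d)$.

Over a non-archimedean field the question has a complete answer. The following replaces $\ell(d)$ in \cite[Theorem 7]{breuillard} by $d$, which is best possible by (\ref{cycle}).

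\begin{theorem}\label{ultra}
Let $K$ be an algebraically closed, complete, non-archimedean valued field. Then $\Lambda_d(S)=\rho(S)$ for every bounded $S\subset M_d(K)$.
\end{theorem}

\section{Barabanov norms and the lifted operator}

We begin with a standard reduction. The facts used can be found in \cite[\S2]{breuillard}.

The quantities $\rho(S)$ and $\Lambda_n(S)$ are homogeneous in $S$, and they do not change when $S$ is conjugated or replaced by its closure. In a suitable basis $S$ is block triangular with irreducible diagonal blocks, and one of these blocks has the same joint spectral radius as $S$. Passing to that block does not increase the dimension, the ranks or $\Lambda_n$. So in proving the inequalities of Theorems \ref{main} and \ref{rank} we may assume that $r\le d$ and that $S$ is compact and irreducible, with $\rho(S)=1$. We call such a set \emph{normalized}.

A normalized set has a \emph{Barabanov norm} (\cite{barabanov}, \cite[Lemma 5]{breuillard}). This is a norm $v$ on $\C^d$ such that $\max_{s\in S}v(sx)=v(x)$ for all $x$. Starting from any unit vector $x_0$, we can therefore choose $s_1,s_2,\ldots\in S$ with
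\begin{equation}\label{traj}
x_i=s_ix_{i-1},\qquad v(x_i)=1\qquad(i\ge1).
\end{equation}

Let $\mu$ be a finitely supported probability measure on $S$. We associate to it the linear map
$$\Phi_\mu:M_d(\C)\to M_d(\C),\qquad \Phi_\mu(X)=\E\, sXs^*,$$
where $s$ has law $\mu$. Its matrix is $\E\, s\otimes\bar s$, and we denote its spectral radius by $\varrho(\mu)$. For hermitian matrices, $X\le Y$ means that $Y-X$ is positive semi-definite. The map $\Phi_\mu$ preserves this order.

The first lemma chooses $\mu$. It uses the determinant maximization behind John's ellipsoid, in the form due to Kiefer and Wolfowitz \cite{kiefer-wolfowitz}.

\begin{lemma}[Choice of the measure]\label{lift}
If $S$ is normalized, there is a finitely supported probability measure $\mu$ on $S$ with $\varrho(\mu)\ge1/d$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of accumulation points of the sequence $(x_i)$ in (\ref{traj}). It is a non-empty compact subset of the unit sphere of $v$. Since $S$ is compact, every $u\in\Omega$ can be written as $u=ty$ with $t\in S$ and $y\in\Omega$.

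Let $E$ be the linear span of $\Omega$. The convex hull of $\{uu^*:u\in\Omega\}$ is compact, and its elements may be viewed as operators on $E$. Choose an element
$$Q=\sum_{i=1}^m\nu_i\,u_iu_i^*\qquad\Big(u_i\in\Omega,\ \nu_i>0,\ \sum\nu_i=1\Big)$$
whose determinant on $E$ is maximal. Then $Q$ is positive definite on $E$. For $y\in\Omega$, the derivative of $\log\det((1-\tau)Q+\tau yy^*)$ at $\tau=0$ equals $y^*Q^{-1}y-\dim E$, with determinant and inverse taken on $E$. By maximality this derivative is at most $0$. Hence $y^*Q^{-1}y\le d$, and Cauchy--Schwarz gives
$$yy^*\le d\cdot Q\qquad\text{for all }y\in\Omega.$$

Now write $u_i=t_iy_i$ with $t_i\in S$ and $y_i\in\Omega$, and put $\mu=\sum\nu_i\delta_{t_i}$. Then
$$\Phi_\mu(Q)=\sum_i\nu_i\,t_iQt_i^*\ge\frac1d\sum_i\nu_i\,t_iy_iy_i^*t_i^*=\frac1d\,Q.$$
Iterating, $\Phi_\mu^n(Q)\ge d^{-n}Q$ for all $n$. As $Q$ is non-zero and positive semi-definite, this gives $\varrho(\mu)\ge1/d$.
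\end{proof}

The second lemma bounds the eigenvalues of $\Phi_\mu$ from above.

\begin{lemma}[Eigenvalues of the lift]\label{eig}
Suppose that all elements of $S$ have rank at most $r$, and let $\lambda_1,\ldots,\lambda_{d^2}$ be the eigenvalues of $\Phi_\mu$, listed with multiplicity. Then
\begin{enumerate}
\item[(a)] $\big|\sum_j\lambda_j^k\big|\le r^2\Lambda(S^k)^2$ for every $k\ge1$;
\item[(b)] $\sum_j|\lambda_j|^2\le rd\cdot\varrho(\mu)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w$ be a product of $k$ independent matrices of law $\mu$. Then
$$\sum_j\lambda_j^k=\Tr(\Phi_\mu^k)=\E\,\Tr(w\otimes\bar w)=\E\,|\Tr\, w|^2.$$
The matrix $w$ has at most $r$ non-zero eigenvalues, so $|\Tr\, w|\le r\Lambda(S^k)$.

(b) The adjoint of $\Phi_\mu$ for the Hilbert--Schmidt inner product is the map $\Psi(X)=\E\, s^*Xs$. It also has spectral radius $\varrho(\mu)$. Fix $a>\varrho(\mu)$ and set $P=\sum_{n\ge0}a^{-n}\Psi^n(I)$. Then $P$ is positive definite and $\Psi(P)\le aP$. Replacing each $s$ by $P^{1/2}sP^{-1/2}$ changes neither the ranks nor the $\lambda_j$. We may thus assume that $\E\, s^*s\le aI$.

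Let $s,t$ be independent of law $\mu$. By Schur's inequality,
$$\sum_j|\lambda_j|^2\le\|\E\, s\otimes\bar s\|_{\HS}^2=\E\,|\Tr(ts^*)|^2.$$
Since $ts^*$ has rank at most $r$, we have
$$|\Tr(ts^*)|^2\le r\|ts^*\|_{\HS}^2=r\,\Tr(t^*t\,s^*s).$$
Taking expectations gives $\sum_j|\lambda_j|^2\le r\,\Tr\big((\E\, s^*s)^2\big)\le rda^2$. Now let $a$ decrease to $\varrho(\mu)$.
\end{proof}

\section{Explicit bounds for Bochi's inequality}

In this section we prove Theorems \ref{main} and \ref{rank}. To pass from the largest eigenvalue of $\Phi_\mu$ to a power sum we use the Fej\'er kernel, as is classical in Tur\'an's power sum method (see \cite[Chapter 5]{montgomery}). Set
$$F_n(z):=1+2\re\sum_{k=1}^n\Big(1-\frac{k}{n+1}\Big)z^k .$$
This function is harmonic, and it is non-negative on the unit circle. Hence $F_n\ge0$ on the closed unit disc. Also $F_n(1)=n+1$.

\begin{proposition}\label{fejer}
Let $S\subset M_d(\C)$ be bounded and let $\mu$ be a finitely supported probability measure on $S$. Then $\Lambda_{2d^2}(S)^2\ge\frac13\varrho(\mu)$. If the elements of $S$ have rank at most $r$, with $1\le r\le d$, then also $\Lambda_{9rd}(S)^2\ge\frac12\varrho(\mu)$.
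\end{proposition}

\begin{proof}
We may assume that $\varrho(\mu)>0$. Order the eigenvalues of $\Phi_\mu$ so that $|\lambda_1|=\varrho(\mu)$, and put $z_j=\lambda_j/\lambda_1$. Thus $z_1=1$ and $|z_j|\le1$. For a given $n$, put $q=\Lambda_n(S)^2/\varrho(\mu)$. Lemma \ref{eig}(a) gives
\begin{equation}\label{sums}
\Big|\sum_jz_j^k\Big|\le r^2q^k\qquad(1\le k\le n).
\end{equation}

For the first assertion take $r=d$ and $n=2d^2$. If $q\le\frac13$, then
$$n+1=F_n(z_1)\le\sum_{j=1}^{d^2}F_n(z_j)\le d^2+2d^2\sum_{k\ge1}3^{-k}=2d^2,$$
which is false.

For the second assertion we remove the constant and linear terms of the kernel, so that small eigenvalues contribute little. Let
$$h(z)=\sum_{k=2}^n\Big(1-\frac k{n+1}\Big)z^k.$$
For $|z|\le\frac12$ we have $|h(z)|\le2|z|^2$. For $\frac12\le|z|\le1$, the inequality $F_n(z)\ge0$ gives $\re h(z)\ge-\frac12-|z|\ge-4|z|^2$. So $\re h(z)\ge-4|z|^2$ on the whole closed unit disc. Moreover $h(1)\ge\frac n2-1$. By Lemma \ref{eig}(b),
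$$\re\sum_jh(z_j)\ge\frac n2-1-4\sum_{j\ge2}|z_j|^2\ge\frac n2+3-4rd.$$
If $q\le\frac12$, then by (\ref{sums}) the left hand side is at most $r^2\sum_{k\ge2}2^{-k}=r^2/2$. It follows that $n\le 8rd+r^2-6<9rd$. Hence $q>\frac12$ when $n=9rd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a normalized set, Lemma \ref{lift} and Proposition \ref{fejer} give $\Lambda_{2d^2}(S)^2\ge1/(3d)$. This proves the first inequality for all bounded sets. Applying it to $S^m$ and using (\ref{power}), we get
$$\Lambda_{2md^2}(S)\ge(3d)^{-\frac1{2m}}\rho(S)\qquad(m\ge1).$$
The choice $m=\lceil\frac12\log_2(3d)\rceil\le\frac12\log_2(12d)$ yields the bound on $N_2(d)$. For the last inequality take $m=\lfloor n/(2d^2)\rfloor\ge n/(4d^2)$ and use $e^{-x}\ge1-x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
We may assume that $S$ is normalized. The first inequality follows from Lemma \ref{lift} and Proposition \ref{fejer}.

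Now let $r=1$ and consider the sequence (\ref{traj}). The image of $s_i$ is $\C x_i$, so $s_iy=f_i(y)x_i$ for some linear form $f_i$. It satisfies $|f_i(y)|\le v(y)$ and $f_i(x_{i-1})=1$. Consider the matrix
$$M_{ab}=f_{b+1}(x_a)\qquad(0\le a,b\le d).$$
It is singular, because $x_0,\ldots,x_d$ are linearly dependent. Its diagonal entries equal $1$, and all its entries have modulus at most $1$. For $a>b$ the product $s_a\cdots s_{b+1}$ sends $x_a$ to $M_{ab}x_a$, whence $|M_{ab}|\le\Lambda_d(S)^{a-b}$.

Suppose that $\Lambda_d(S)\le\frac19$. The matrix $(3^{a-b}M_{ab})$ is conjugate to $M$ and has unit diagonal. Its other entries have modulus at most $3^{-|a-b|}$, so in each row their moduli add up to less than $2\sum_{k\ge1}3^{-k}=1$. It is therefore strictly diagonally dominant and hence invertible, a contradiction.
\end{proof}

\noindent\emph{Remark.} The logarithm in our bound for $N_2(d)$ comes from the factor $1/d$ in Lemma \ref{lift}. That factor is optimal, as the set $C_d$ shows. For a set with $g$ elements one can use the uniform measure instead, as in \cite{blondel-nesterov}. Then $\|\Phi_\mu^n(I)\|\ge g^{-n}\|S^n\|^2$ in the hermitian operator norm, so $\varrho(\mu)\ge\rho(S)^2/g$. Proposition \ref{fejer} now gives $\Lambda_{2d^2}(S)\ge\rho(S)/\sqrt{3g}$, with a constant independent of $d$.

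\section{Products of length at most $d$}

In this section we prove Theorem \ref{optimal}. The algebraic input is the following consequence of Ufnarovskii's independence theorem \cite{ufnarovskii}. We include a version of his lexicographic argument, since it is short.

\begin{lemma}[Ufnarovskii]\label{ufn}
Let $F$ be a field and $S\subset M_d(F)$. If $S^n\ne\{0\}$ for all $n$, then some element of $S\cup\ldots\cup S^d$ is not nilpotent.
\end{lemma}

\begin{proof}
Passing to a finite subset with the same linear span, we may assume that $S$ is finite. Fix a total order on $S$, and order the infinite sequences in $S$ lexicographically. Say that a sequence $(s_1,s_2,\ldots)$ \emph{kills} $x\in F^d$ if $s_n\cdots s_1x=0$ for some $n$. The vectors killed by a given sequence form a subspace.

Call $x$ \emph{live} if some sequence does not kill it. In that case there is a least such sequence, which we denote by $\tau(x)$. By the hypothesis and K\"onig's lemma, some vector $x_0$ of the standard basis is live.

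Live vectors with pairwise distinct values of $\tau$ are linearly independent. Indeed, in a non-trivial relation, the least value of $\tau$ that occurs would kill all the terms but one.

Let $\tau(x_0)=(s_1,s_2,\ldots)$ and $x_i=s_i\cdots s_1x_0$. By minimality, $\tau(x_i)=(s_{i+1},s_{i+2},\ldots)$. Since $x_0,\ldots,x_d$ are dependent, $\tau(x_i)=\tau(x_j)$ for some $0\le i<j\le d$. So $\tau(x_i)$ is periodic with period $j-i$. The product $w=s_j\cdots s_{i+1}$ then satisfies $w^nx_i\ne0$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
We use the compactness argument of \cite[Claim 1]{breuillard}, with Lemma \ref{ufn} in place of Wedderburn's theorem. If the theorem fails, there are compact sets $S_i\subset M_d(\C)$ with $\rho(S_i)=1$ and $\Lambda_d(S_i)\to0$. By \cite[Lemma 1]{breuillard}, every bounded set satisfies
$$\inf_{g\in\GL_d(\C)}\|gSg^{-1}\|\le d\cdot\rho(S).$$
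After conjugating we may thus assume that $\|S_i\|\le2d$. Along a subsequence, $S_i$ converges in the Hausdorff metric to a compact set $S$.

For each $n$ we have $\|S_i^n\|\ge\rho(S_i)^n=1$, and so $\|S^n\|\ge1$. On the other hand $\Lambda_d(S)=0$ by continuity of eigenvalues. This contradicts Lemma \ref{ufn}. The optimality of the length $d$ is shown by (\ref{cycle}).
\end{proof}

\section{Idempotents in the convex hull}

Theorem \ref{idem} reduces to bounding the multiplicity of the root $1$ of a polynomial with small coefficients. Estimates of this type are due to Borwein, Erd\'elyi and K\'os \cite{bek}. The one we need follows quickly from Jensen's inequality.

\begin{proof}[Proof of Theorem \ref{idem}]
By assumption $cp=\sum_{j=1}^na_jJ^j$ with $\sum|a_j|\le1$. The algebra $\C[J]\simeq\C[z]/(z-1)^d$ is local, so its only non-zero idempotent is $I$. Hence $p=I$, and the polynomial
$$P(z)=c-\sum_{j=1}^na_jz^j$$
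vanishes to order at least $d$ at $z=1$. In particular $n\ge d$ and $c\le1$. It follows that $|P|\le2$ on the unit circle.

The function $\theta\mapsto P(e^{i\theta})$ vanishes to order at least $d$ at $0$, and its $d$-th derivative is bounded by $n^d$. Put $\theta_0=d/(en)$, which is less than $\pi$. By Taylor's formula,
$$|P(e^{i\theta})|\le\frac{(n|\theta|)^d}{d!}\le\Big(\frac{|\theta|}{\theta_0}\Big)^d.$$
We use this bound for $|\theta|\le\theta_0$ and the bound $2$ elsewhere. Jensen's inequality gives
$$\log c=\log|P(0)|\le\frac1{2\pi}\int_{-\pi}^{\pi}\log|P(e^{i\theta})|\,d\theta\le\log2-\frac{d\cdot\theta_0}{\pi},$$
which is the first assertion. For the second, note that $\rho(\{J\})=1$ and take $n=\ell(d)\le2d(\log_2d+2)$.
\end{proof}

\section{Non-archimedean fields}

Finally we prove Theorem \ref{ultra}. Let $K$ be as in the statement, with valuation ring $\mathcal O$ and maximal ideal $\mathfrak m$. We use two facts about bounded sets $S\subset M_d(K)$, both contained in \cite[Theorem 7]{breuillard}. First, $\rho(S)=\Lambda_{\ell(d)}(S)$. Second, if $\rho(S)>0$, there is an ultrametric norm on $K^d$ for which $\|S\|=\rho(S)$.

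\begin{proof}[Proof of Theorem \ref{ultra}]
We must show that $\rho(S)\le\Lambda_d(S)$. Each product involves only finitely many elements of $S$. So by the first fact, $\rho(S)$ is the supremum of $\rho(S_0)$ over the finite subsets $S_0\subset S$. We may therefore assume that $S$ is finite, and also that $\rho(S)>0$.

By the first fact again, some $u\in S^k$ has an eigenvalue $\lambda$ with $|\lambda|=\rho(S)^k$. Dividing $S$ by a $k$-th root of $\lambda$, we reduce to the case where $\rho(S)=1$ and $ux=x$ for some $x\ne0$. Take an ultrametric norm with $\|S\|=1$, scaled so that $\|x\|=1$, and set
$$\overline V=\{y\in K^d:\|y\|\le1\}\,/\,\{y\in K^d:\|y\|<1\}.$$
This is a vector space over $\mathcal O/\mathfrak m$, and $S$ acts on it. Its dimension is at most $d$, because a linear relation over $K$, scaled so that its largest coefficient is $1$, reduces to a non-trivial relation in $\overline V$.

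The class of $x$ is non-zero and is fixed by $u$. By Lemma \ref{ufn}, some product $w$ of length at most $d$ acts on $\overline V$ by a non-nilpotent operator. If all eigenvalues of $w$ had absolute value less than $1$, its characteristic polynomial would be $t^d$ modulo $\mathfrak m$. By Cayley--Hamilton, $w^d$ would then act as $0$ on $\overline V$. Hence $w$ has an eigenvalue of absolute value at least $1$, and $\Lambda_d(S)\ge1$.
\end{proof}

\end{document}
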